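\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\act}{\mathit{ACT}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\nxt}{\bigcirc}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Rel}{\mathbin{\mathsf{R}}}
\newcommand{\done}{\mathit{done}}
\newcommand{\vp}{\varphi}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Synthesis from Knowledge-Based Specifications\\ for Agents that Forget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A knowledge-based specification constrains what a program knows as well as what it does. Van der Meyden and Vardi showed that synthesis from such specifications is decidable for a single agent whose knowledge is computed from its entire observation history. They asked whether this remains true when knowledge is computed from the state of the finite automaton being synthesized. We study the logic of linear and branching time with both kinds of knowledge, and determine how far their theorem extends. Synthesis is decidable if the specification never demands ignorance of the second kind, if it has no universally quantified eventuality, or if the environment has countably many observation sequences. The last two cases place no restriction on the knowledge operators. In general the problem is undecidable, even with two observations and the fixed specification ``do not know $p$ until done''. This answers the question, and gives exact classifications by the operators allowed and by the observation sequences allowed.
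\end{abstract}

\section{Introduction}

The aim of reactive synthesis is to derive, from a temporal specification, a program that meets it against every behavior of the environment \cite{PR89}. When the program sees only part of its environment \cite{KV97}, many requirements concern the information that it has. These are naturally stated in the logic of knowledge and time \cite{FHMV}. Van der Meyden and Vardi \cite{MV} proved that, for one agent, synthesis from such specifications is decidable in doubly exponential time and produces a finite automaton.

This theorem has since been developed in several directions. Van der Meyden and Wilke \cite{MW05} treated several agents, proving decidability for broadcast environments and undecidability for hierarchical ones. Maubert and Murano \cite{MM18} obtained decidability for hierarchical information when the agents do not know each other's strategies. Puchala \cite{Puc10} dealt with asynchronous observation, and Bozianu, Dima and Filiot \cite{BDF14} gave a Safraless procedure for a positive fragment. In the related work \cite{KLS24}, secrets are to be hidden from an observer of the computation.

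In all of these works, knowledge is determined by a complete record of observations. A finite automaton keeps no such record. For this reason \cite{MV} introduces, beside the perfect-recall operator $K$, an operator $K^A$ that describes what follows from the current state of the implementation $A$. With it one can require, for example, that a device erase a key after using it. No requirement on $K$ says this, since an agent with perfect recall erases nothing. The paper \cite{MV} ends by asking whether one can decide if some finite automaton realizes a specification written with $K^A$.

We answer this question, for the language that has both $K$ and $K^A$. Our main result (Theorem~\ref{thm:main}) is that synthesis is decidable under any one of the following conditions.
\begin{enumerate}
\item The operator $K^A$ occurs only positively.
\item No eventuality is universally quantified.
\item The environment generates countably many observation sequences.
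\end{enumerate}
The first case contains the theorem of \cite{MV} and follows from it quite easily. The other two allow arbitrary nesting and negation of both knowledge operators, and need a different method. We also show that the conditions cannot all be dropped: realizability of the single formula $(\neg K^A p)\Un\done$ is undecidable (Theorem~\ref{thm:undec}). Together these results settle decidability for every fragment given by a set of operators, and for every finite-state restriction on the observation sequences.

The difficulty is that the truth of $K^A\vp$ depends on which histories lead to the same state of $A$. This information is lost when $A$ is unfolded into a tree, so the tree automata of \cite{MV} do not apply. Instead, we characterize realizability by reachability conditions on a labelling of $A$ itself. Some of these conditions follow transitions backwards to the initial state, while the transitions must remain deterministic. Without determinism, such finite-model problems were solved by Boja\'nczyk \cite{Boj02}. With it, they were solved for restricted kinds of paths by Kotek et al.\ \cite{KSVZ} and by Jung, Lutz and Zeume \cite{JLZ20}. We know of no published theorem that covers our paths, so we give a full proof of the fact that we need. We count the solutions of each size and show that the counts obey a computable recurrence, which bounds the size of a smallest solution.

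The paper is organized as follows. Section~\ref{sec:defs} defines the problem and Section~\ref{sec:char} characterizes realizability. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:undec} proves undecidability. Section~\ref{sec:disc} derives the classifications and an application to knowledge-based programs. Section~\ref{sec:concl} lists what remains open.

\section{Definitions}\label{sec:defs}

We use the single-agent framework of \cite{MV}. An instance comes with finite nonempty sets $\act$ of actions, $\cO$ of observations and $\mathit{Prop}$ of propositions. An \emph{environment} $E=\langle S,I,\to,O,\pi\rangle$ consists of a finite set $S$ of states, a nonempty set $I\subseteq S$ of initial states, a transition relation $s\xrightarrow{a}t$ labelled by actions, an observation function $O:S\to\cO$, and an interpretation $\pi:S\to 2^{\mathit{Prop}}$. Every state has at least one $a$-successor for each action $a$. (In \cite{MV} the successor is selected by an explicit action of the environment. Only the resulting relation matters.) We assume that every state is reachable from $I$. For $B\subseteq\act$ we write $s\xrightarrow{B}t$ if $s\xrightarrow{a}t$ for some $a\in B$. Let $\Obs(E)$ be the set of sequences $O(s_0)O(s_1)\ldots$ given by the infinite paths of $E$ that start in $I$.

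An \emph{automaton} $A=\langle Q,q_0,\mu,\alpha\rangle$ has a finite set $Q$ of states, an initial state $q_0$, a transition function $\mu:Q\times\cO\to Q$, and a function $\alpha$ assigning a nonempty set of actions to each state. We write $A(v)$ for the state reached on the word $v\in\cO^*$. For a sequence $r=s_0s_1\ldots$ of states of $E$, the agent's \emph{local state} at time $m$ is $r_1(m)=O(s_0)\ldots O(s_m)$, and its \emph{memory state} is $A(r_1(m))$. The sequence is a \emph{run} of the system $\cI(A,E)$ if $s_0\in I$ and, for all $m$, we have $s_m\xrightarrow{B}s_{m+1}$ with $B=\alpha(A(r_1(m)))$. A \emph{point} is a pair $(r,m)$ of a run and a time.

Formulae are written in negation normal form. They are built from the constants $\mathbf{true}$, $\mathbf{false}$ and the literals $p,\neg p$ using $\wedge$, $\vee$, the temporal operators $\nxt$ (next), $\Un$ (until) and $\Rel$ (release, the dual of until), and six \emph{quantifiers}. The \emph{universal} quantifiers are $\forall$, $K$, $K^A$, and the \emph{existential} ones are their duals $\exists$, $\hat K$, $\hat K^A$. Literals and temporal operators are interpreted along the run as usual. The formula $\forall\vp$, $K\vp$ or $K^A\vp$ holds at $(r,m)$ if $\vp$ holds at every point $(r',m')$ such that, respectively,
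\begin{itemize}
\item $m'=m$ and $r'$ agrees with $r$ up to time $m$;
\item $r'_1(m')=r_1(m)$;
\item $A(r'_1(m'))=A(r_1(m))$.
\end{itemize}
For the duals, replace ``every'' by ``some''. Negation of a compound formula is defined by duality, so $\neg K^Ap$ stands for $\hat K^A\neg p$. We write $\Diamond\vp$ for $\mathbf{true}\Un\vp$ and $\Box\vp$ for $\mathbf{false}\Rel\vp$.

An automaton $A$ \emph{realizes} $\psi$ in $E$ if $\psi$ holds at $(r,0)$ for every run $r$ of $\cI(A,E)$. We call $\psi$ \emph{realizable} in $E$ if some automaton realizes it. The result that we extend is the following.

\begin{proposition}[\cite{MV}]\label{prop:MV}
For specifications without $K^A$ and $\hat K^A$, one can decide realizability, and construct a realizing automaton if there is one, in doubly exponential time.
\end{proposition}

For such specifications, infinite-state protocols realize nothing more \cite{MV}. The problem is 2EXPTIME-hard already without knowledge operators \cite{PR89,Ros92}.

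We now make our three conditions precise. A specification is \emph{ignorance-free} if it does not contain $\hat K^A$. It is \emph{safe} if every occurrence of $\Un$ is in the scope of a quantifier, and the innermost such quantifier is existential. Thus all formulae without $\Un$ are safe, as are $\Box\exists\Diamond p$ and $\neg K^A\Box p$. An environment $E$ is \emph{thin} if $\Obs(E)$ is countable.

\begin{example}
Suppose that the first observation reveals a bit, described by the proposition $\mathit{key}$, which stays fixed during the run. All later observations are blank. From time $1$ on, the proposition $\mathit{ok}$ says that the agent's first action was equal to the bit. The safe specification
\[
\nxt\Box\,(\mathit{ok}\wedge\neg K^A\mathit{key}\wedge\neg K^A\neg\mathit{key})
\]
requires the agent to use the bit and then erase it. It is realized by an automaton that stores the bit for one step and enters a fixed state on reading a blank. With $K$ in place of $K^A$ it is unrealizable.
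\end{example}

\section{A Characterization of Realizability}\label{sec:char}

In this section we show that $A$ realizes a specification exactly when it carries a certain labelling, drawn from a finite set that does not depend on $A$.

Changing the future of a point changes neither its local state nor its memory state. We may therefore assume that $K$ and $K^A$ are applied only to formulae that begin with $\forall$, that $\hat K$ and $\hat K^A$ are applied only to formulae that begin with $\exists$, and that the specification $\psi$ begins with $\forall$. Inserting these quantifiers preserves safety and ignorance-freeness.

A \emph{context} is a pair $(s,X)$ with $s\in X\subseteq S$. Intuitively, $s$ is the actual state and $X$ is the set of states that are possible under perfect recall. For $B\subseteq\act$ and $o\in\cO$, let
\[
X\cdot(B,o)=\{t : O(t)=o \text{ and } s\xrightarrow{B}t\text{ for some }s\in X\}.
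\]
The \emph{product graph} of $A$ and $E$ has as vertices the pairs $(q,c)$ of a state of $A$ and a context. Whenever $s\xrightarrow{\alpha(q)}t$ and $o=O(t)$, it has an edge
\[
(q,(s,X))\longrightarrow\bigl(\mu(q,o),(t,X\cdot(\alpha(q),o))\bigr).
\]
Every vertex has a successor. The \emph{initial} vertices are $(\mu(q_0,o),(s,I\cap O^{-1}(o)))$ for $s\in I$ and $o=O(s)$. A vertex is \emph{reachable} if some path from an initial vertex leads to it. Runs of $\cI(A,E)$ correspond bijectively to infinite paths from initial vertices, so each point determines a vertex.

We interpret formulae on the infinite paths of this graph. Literals and connectives have their usual meaning. A \emph{quantified} formula, that is, one that begins with a quantifier, depends only on the first vertex $x=(q,(s,X))$:
\begin{itemize}
\item $\forall\vp$ holds at $x$ if every infinite path from $x$ satisfies $\vp$;
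\item $K\chi$ holds at $x$ if $\chi$ holds at $(q,(t,X))$ for every $t\in X$;
\item $K^A\chi$ holds at $x$ if $\chi$ holds at every reachable vertex of the form $(q,c)$.
\end{itemize}
Again the duals have ``some'' in place of ``every''.

\begin{lemma}\label{lem:product}
A formula holds at a point $(r,m)$ of $\cI(A,E)$ iff it holds on the path corresponding to $r$, read from position $m$.
\end{lemma}
\begin{proof}
Let $(q,(s,X))$ be the vertex of $(r,m)$. The continuations of $r$ after time $m$ correspond to the paths from this vertex. By induction on $m$, the set $X$ consists of the environment states at the points with local state $r_1(m)$. The vertices of those points are therefore exactly the $(q,(t,X))$ with $t\in X$. The vertices of the points with memory state $q$ are exactly the reachable vertices $(q,c)$. The lemma follows by induction on the formula. \qed
\end{proof}

A \emph{labelling} $H$ assigns to each vertex $x$ a set $H(x)$ of quantified subformulae of $\psi$. For an infinite path $\rho$, write $\rho\models_H\vp$ if $\vp$ holds on $\rho$ when each maximal quantified subformula $\chi$ of $\vp$ is treated as a proposition, true at $x$ iff $\chi\in H(x)$. We call $H$ \emph{acceptable} if the following conditions hold at each vertex $x=(q,(s,X))$.
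\begin{description}
\item[({\sf Init})] If $x$ is initial, then $\psi\in H(x)$.
\item[({\sf Recall})] If $K\chi\in H(x)$, then $\chi\in H(q,(t,X))$ for every $t\in X$. If $\hat K\chi\in H(x)$, the same holds for some $t\in X$.
\item[({\sf Memory})] If $K^A\chi\in H(x)$, then $\chi\in H(q,c)$ for every reachable $(q,c)$. If $\hat K^A\chi\in H(x)$, the same holds for some reachable $(q,c)$.
\item[({\sf Some})] If $\exists\vp\in H(x)$, then $\rho\models_H\vp$ for some infinite path $\rho$ from $x$.
\item[({\sf All})] If $\forall\vp\in H(x)$, then $\rho\models_H\vp$ for every infinite path $\rho$ from $x$.
\end{description}

\begin{theorem}\label{thm:char}
An automaton realizes $\psi$ in $E$ iff its product graph has an acceptable labelling.
\end{theorem}
\begin{proof}
If $A$ realizes $\psi$, let $H(x)$ consist of the quantified subformulae that hold at $x$. Then {\sf Init} follows from Lemma~\ref{lem:product}, and the other conditions restate the semantics.

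Conversely, let $H$ be acceptable. We show by induction on $\chi$ that $\chi\in H(x)$ implies that $\chi$ holds at $x$. For knowledge operators this is immediate from {\sf Recall} and {\sf Memory}. Suppose $\chi$ is $\exists\vp$ or $\forall\vp$. The Boolean and temporal connectives are monotone, so by the induction hypothesis $\rho\models_H\vp$ implies that $\vp$ holds on $\rho$. Now apply {\sf Some} or {\sf All}. Finally, {\sf Init} and Lemma~\ref{lem:product} show that $A$ realizes $\psi$. \qed
\end{proof}

\section{An Algorithm for Realizability}\label{sec:alg}

Section~\ref{sec:words} collects the facts about words that we need. Section~\ref{sec:networks} solves a combinatorial problem by counting, and Section~\ref{sec:constraints} applies the solution to reachability constraints on automata. Section~\ref{sec:real} expresses acceptability by such constraints. An algorithm is \emph{elementary} if its running time is bounded by a tower of exponentials of fixed height.

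\subsection{Automata on Infinite Words}\label{sec:words}

\begin{proposition}\label{prop:words}
Each of the following can be constructed in exponential time.
\begin{enumerate}
\item For a quantifier-free formula $\vp$, a nondeterministic B\"uchi automaton accepting the infinite words that satisfy $\vp$ {\rm\cite{VW94}}.
\item For a quantifier-free formula $\vp$ without $\Un$, a nondeterministic automaton on finite words that accepts some prefix of an infinite word iff that word violates $\vp$ {\rm\cite{KV01}}.
\item For a nondeterministic B\"uchi automaton, one accepting the complement of its language {\rm\cite{SVW87}}.
\end{enumerate}
\end{proposition}

We take each of these automata to have one initial state. We also use the familiar structure of countable regular sets of infinite words.

\begin{lemma}\label{lem:thin}
If $E$ is not thin, then $\Obs(E)\supseteq u\{v_0,v_1\}^\omega$ for some nonempty words $u,v_0,v_1$ with $v_0\neq v_1$ and $|v_0|=|v_1|$. If $E$ is thin, one can compute in polynomial time a set $V$ of nonempty words such that the observation sequence of every infinite path of $E$ has a suffix $v^\omega$ with $v\in V$.
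\end{lemma}
\begin{proof}
Let the word of a walk be the sequence of observations of its states after the first. If two closed walks from the same state have equal lengths and different words, we obtain the stated inclusion, and $E$ is not thin.

Suppose there are no such walks. For each state $s$ on a cycle, put into $V$ the word $v_s$ of a shortest such cycle. If $w$ is the word of any closed walk from $s$, then $w^{|v_s|}=v_s^{|w|}$, so $w$ is a prefix of $v_s^\omega$. An infinite path visits some state $s$ infinitely often, and hence reads $v_s^\omega$ after its first visit to $s$. In particular $E$ is thin. \qed
\end{proof}

\subsection{Acyclic Networks}\label{sec:networks}

A \emph{tile system} has finite sets of \emph{sorts} and \emph{tiles}, and a finite set $W$ of \emph{token states}. Some tiles are \emph{roots}. Each tile has finitely many \emph{ports}. Each port has a sort and is either a \emph{plug} or a \emph{socket}. Each tile $\theta$ also has a partial function $\delta_\theta$ from $W$ to pairs $(p,w')$, where $p$ is a port of $\theta$ and $w'\in W$.

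A \emph{network} of size $n$ assigns a tile to each of the nodes $1,\ldots,n$, exactly one of which receives a root. For each sort, it also \emph{links} the plugs of that sort bijectively to the sockets of that sort. Two ports of the same node may be linked. A network induces a partial function $F$ on $\{1,\ldots,n\}\times W$: we put $F(i,w)=(j,w')$ if the tile of $i$ sends $w$ to $(p,w')$ and port $p$ of $i$ is linked to a port of $j$. The network is \emph{acyclic} if $F$ has no cycle. Let $Z_n$ be the number of acyclic networks of size $n$.

For variables $\bz=(x_1,\ldots,x_d,y_1,\ldots,y_d)$, let $\Phi$ be the linear functional on $\mathbb{Q}[\bz]$ given by
\[
\Phi\Bigl(\prod_\lambda x_\lambda^{e_\lambda}y_\lambda^{e'_\lambda}\Bigr)=
\begin{cases}\prod_\lambda e_\lambda! &\text{if } e_\lambda=e'_\lambda\text{ for all }\lambda,\\ 0&\text{otherwise.}\end{cases}
\]
This counts the ways of linking $e_\lambda$ plugs to $e'_\lambda$ sockets for each $\lambda$. Functionals of this kind are the standard route to recurrences for the numbers of graphs with prescribed degrees \cite{Ges90,CM24,Evn26}. To take account of acyclicity we use inclusion and exclusion over cycles, as in combinatorial proofs of the matrix-tree theorem \cite{Zei85}.

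\begin{lemma}\label{lem:count}
From a tile system one can compute, in elementary time, a number $b$ and polynomials $G_1,\ldots,G_J\in\mathbb{Z}[n,\bz]$ and $T_1,\ldots,T_J\in\mathbb{Z}[\bz]$ such that the sequence $(Z_{n+b})_{n\ge0}$ is a rational linear combination of the sequences
\[
u_j(n)=\Phi\bigl(G_j(n,\bz)\,T_j(\bz)^n\bigr).
\]
\end{lemma}
\begin{proof}
For a network $N$ and a union $C$ of cycles of its function $F$, let the \emph{sign} of $(N,C)$ be $(-1)^c$, where $c$ is the number of cycles in $C$. The sum of the signs over all $C$ is $1$ if $N$ is acyclic and $0$ otherwise. So $Z_n$ is the sum of the signs of all pairs $(N,C)$ of size $n$.

We first describe these pairs locally. A \emph{marked tile} is a triple $(\theta,D,\iota)$, where $\delta_\theta$ is defined and injective on $D\subseteq W$, and $\iota$ maps $D$ to the ports of $\theta$. It is a root if $\theta$ is. For a port $p$, let
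\[
\mathit{out}(p)=\{w':(p,w')\in\delta_\theta(D)\},\qquad \mathit{in}(p)=\iota^{-1}(p).
\]
A plug $p$ of sort $\sigma$ receives the \emph{marked sort} $(\sigma,\mathit{out}(p),\mathit{in}(p))$, and a socket $p$ of sort $\sigma$ receives $(\sigma,\mathit{in}(p),\mathit{out}(p))$.

Networks over marked tiles and marked sorts correspond bijectively to pairs $(N,C)$. Given $(N,C)$, let $D$ at node $i$ be $\{w:(i,w)\in C\}$, and let $\iota(w)$ be the port through which the cycle enters $(i,w)$. Conversely, in a marked network the sets $D$ define a set $C$. Linked ports $p,p'$ satisfy $\mathit{out}(p)=\mathit{in}(p')$, so $F$ maps $C$ into and onto $C$, and $\iota$ gives the ports of entry. Thus $C$ is a union of cycles.

Call a marked sort $(\sigma,Y,Y')$ \emph{odd} or \emph{even} according to the parity of $|Y|+|Y'|$. Suppose we exchange the sockets of two links of this sort. For each $w\in Y$, the two arrows of $F|_C$ that cross these links from plug to socket, arriving in state $w$, exchange their targets. The same happens in the other direction for each $w\in Y'$. Hence $F|_C$ is composed with $|Y|+|Y'|$ transpositions. The exchange therefore reverses the sign if the sort is odd and preserves it if the sort is even.

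Fix an assignment of marked tiles to the nodes, and let $\bm$ be its vector of multiplicities. If some odd sort has two plugs, then exchanging their sockets pairs off the networks with opposite signs, and their total contribution is $0$. Call $\bm$ \emph{admissible} if it has exactly one root, each marked sort $\lambda$ has the same number $e_\lambda(\bm)$ of plugs and of sockets, and $e_\lambda(\bm)\le1$ for odd $\lambda$. In that case any two ways of linking the ports differ by exchanges in even sorts, so they have the same sign $\epsilon(\bm)$. With $\theta$ now ranging over marked tiles, we obtain
\begin{equation}\label{eq:Z}
Z_n=\sum_{\bm\text{ admissible},\ |\bm|=n}\epsilon(\bm)\,\frac{n!}{\prod_\theta m_\theta!}\,\prod_\lambda e_\lambda(\bm)!\,.
\end{equation}

We claim that $\epsilon(\bm)$ depends only on $\bm$ modulo $2$. Call a marked tile \emph{special} if it is a root or has a port of odd sort, and \emph{ordinary} otherwise. In an admissible vector, each special tile has multiplicity at most $1$. So if $\bm$ and $\bm'$ are admissible and congruent modulo $2$, they agree on special tiles, and $\bm''=(\bm+\bm')/2$ is admissible too. Take marked networks $N,N',N''$ with these three vectors. The disjoint unions $N+N'$ and $N''+N''$ have the same multiset of tiles. Identify their nodes, preserving tiles, so that the special nodes of $N$ go to the first copy of $N''$ and those of $N'$ go to the second. In an admissible network the odd links are forced, so the two unions have the same odd links. They therefore differ by exchanges in even sorts. The calculation for exchanges did not use the number of roots, so $\epsilon(\bm)\epsilon(\bm')=\epsilon(\bm'')^2=1$. This proves the claim.

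Let $M_\theta$ be the monomial with a factor $x_\lambda$ for each plug of $\theta$ of marked sort $\lambda$, and a factor $y_\lambda$ for each such socket. Let $B$ range over the sets of special tiles that contain exactly one root, and at most one plug and one socket of each odd sort. Put $M_B=\prod_{\theta\in B}M_\theta$. Every admissible vector has the form $B+\bk$, with $\bk$ supported on ordinary tiles. For any vector of this form, $\Phi(M_B\prod_\theta M_\theta^{k_\theta})$ equals $\prod_\lambda e_\lambda(B+\bk)!$ if the vector is admissible, and $0$ otherwise.

Let $\eta$ range over the assignments of $\pm1$ to the ordinary tiles. Every rational-valued function of $\bk$ modulo $2$ is a rational combination of the characters $\prod_\theta\eta_\theta^{k_\theta}$. By the claim, there are rationals $c_{B,\eta}$ such that
\[
\epsilon(B+\bk)=\sum_\eta c_{B,\eta}\prod_\theta\eta_\theta^{k_\theta}
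\]
whenever $B+\bk$ is admissible. Let $T_\eta=\sum_\theta\eta_\theta M_\theta$, summed over ordinary tiles, and let $b$ be the number of special tiles. For $n\ge b$, equation~(\ref{eq:Z}) and the multinomial theorem give
\[
Z_n=\sum_{B,\eta}c_{B,\eta}\;n(n-1)\cdots(n-|B|+1)\;\Phi\bigl(M_B\,T_\eta^{\,n-|B|}\bigr).
\]
Replace $n$ by $n+b$ and absorb $T_\eta^{\,b-|B|}$ into the first factor. This has the required form. The coefficients $c_{B,\eta}$ need not be computed. \qed
\end{proof}

The next lemma is an instance of creative telescoping \cite{Zei90}. The dimension count goes back to Lipshitz \cite{Lip88}, and the last step is a form of Wegschaider's argument \cite{Weg97}.

\begin{lemma}\label{lem:rec}
For sequences $u_1,\ldots,u_J$ as in Lemma~\ref{lem:count}, one can compute in elementary time a number $h$ and polynomials $p_0,\ldots,p_t\in\mathbb{Z}[n]$, with $p_t\neq0$, such that $\sum_{i=0}^tp_i(n)\,u_j(n+i)=0$ for all $j$ and all $n\ge h$.
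\end{lemma}
\begin{proof}
We may assume $J\ge1$. Write $\bz=(z_1,\ldots,z_k)$ and $\partial_i=\partial/\partial z_i$. Let $\bar z_i$ be $y_\lambda$ if $z_i=x_\lambda$, and $x_\lambda$ if $z_i=y_\lambda$. Put $D_if=\partial_if-\bar z_if$. Checking on monomials shows that $\Phi(D_if)=0$ for every polynomial $f$. Since $D_i(Gf)=(\partial_iG)f+GD_if$, it follows for $D^\gamma=D_1^{\gamma_1}\cdots D_k^{\gamma_k}$ that
\begin{equation}\label{eq:parts}
\Phi(G\,D^\gamma f)=(-1)^{|\gamma|}\,\Phi\bigl((\partial^\gamma G)\,f\bigr).
\end{equation}

Let $g\ge1$ bound the degrees in $\bz$ of all $G_j$ and $T_j$, and put $h=J(4g)^k(k+1)!$. For $e\ge1$ we have
\[
D_i(GT^e)=(T\partial_iG+eG\partial_iT-\bar z_iGT)\,T^{e-1}.
\]
By repeated use of this identity we compute, for each pair $(i,\gamma)$ with $i+|\gamma|\le h$, polynomials $G_{j,i,\gamma}\in\mathbb{Z}[n,\bz]$ such that
\[
D^\gamma\bigl(G_j(n+i,\bz)\,T_j^{\,n+i}\bigr)=G_{j,i,\gamma}(n,\bz)\,T_j^{\,n-h}\qquad(n\ge h).
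\]
Their degree in $\bz$ is at most $g+gi+(g+1)|\gamma|+g(h-|\gamma|)\le g(2h+1)$. Thus the tuples $(G_{1,i,\gamma},\ldots,G_{J,i,\gamma})$ lie in a space of dimension at most $J(4gh)^k$ over $\mathbb{Q}(n)$. The number of pairs $(i,\gamma)$ is
\[
\binom{h+k+1}{k+1}>\frac{h^{k+1}}{(k+1)!}=J(4gh)^k.
\]
By linear algebra we find $p_{i,\gamma}\in\mathbb{Z}[n]$, not all zero, with $\sum_{i,\gamma}p_{i,\gamma}G_{j,i,\gamma}=0$ for all $j$. The linear system has elementary size, so this takes elementary time.

Choose $\beta$ with $|\beta|$ least such that some $p_{i,\beta}$ is nonzero. Multiply the last identity by $\bz^\beta T_j^{\,n-h}$, apply $\Phi$, and use~(\ref{eq:parts}). We have $\partial^\gamma\bz^\beta=0$ unless $\gamma\le\beta$ in each coordinate, so only the terms with $\gamma=\beta$ survive. Dividing by the nonzero constant $(-1)^{|\beta|}\partial^\beta\bz^\beta$ gives $\sum_ip_{i,\beta}(n)\,u_j(n+i)=0$. \qed
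\end{proof}

\begin{proposition}\label{prop:net}
There is an elementary algorithm that decides whether a tile system has an acyclic network, and finds one if it does.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:count} and~\ref{lem:rec}, we have $\sum_ip_i(n)Z_{n+b+i}=0$ for $n\ge h$. Choose $n_0\ge h$ greater than the absolute values of the coefficients of $p_t$, and hence greater than its integer roots. If $Z_n=0$ for all $n<n_0+b+t$, then the recurrence gives $Z_n=0$ for all $n$. So it suffices to examine the networks of size less than $n_0+b+t$. \qed
\end{proof}

\subsection{Reachability Constraints}\label{sec:constraints}

A \emph{frame} over a finite set $L$ is a tuple $\langle Q,q_0,\mu,\ell\rangle$, where $Q,q_0,\mu$ are as in an automaton and $\ell:Q\to L$. A finite set $Z$ and a set of rules $\Delta\subseteq L\times Z\times\cO\times Z$ define a \emph{derived graph} on $Q\times Z$. It has an edge from $(q,z)$ to $(\mu(q,o),z')$, of \emph{direction} $o$, whenever $(\ell(q),z,o,z')\in\Delta$. A \emph{region} is a subset $Y$ of $L\times Z$, which we identify with the set of vertices $(q,z)$ such that $(\ell(q),z)\in Y$.

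A \emph{constraint system} specifies $L$, a subset $L_0\subseteq L$, relations $\mathit{Adj}_o\subseteq L\times L$, and finitely many \emph{path constraints}. Each path constraint gives a derived graph and two regions $Y,Y'$, and makes one of two demands: that every vertex of $Y$ has a nonempty path to $Y'$, or that every vertex of $Y$ has a nonempty path from $Y'$. A \emph{model} is a frame that satisfies the path constraints and the following \emph{local constraints}: $\ell(q)\in L_0$ iff $q=q_0$, and $(\ell(q),\ell(\mu(q,o)))\in\mathit{Adj}_o$ for all $q$ and $o$.

\begin{proposition}\label{prop:cons}
There is an elementary algorithm that decides whether a constraint system has a model, and finds one if it does.
\end{proposition}
\begin{proof}
A state may have any number of incoming transitions, so we arrange these in a list. We use two kinds of tile.
\begin{itemize}
\item A \emph{state tile} is given by a label $l$ and labels $l_o$ with $(l,l_o)\in\mathit{Adj}_o$. It has a plug of sort $(l,o,l_o)$ for each $o$, and optionally one socket of sort $l$. It is a root iff $l\in L_0$.
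\item An \emph{edge tile} has a socket of some sort $(l,o,l')$, a plug of sort $l'$, and optionally one socket of sort $l'$.
\end{itemize}
A frame satisfying the local constraints is encoded with a state node for each $q$, and an edge node attached to each plug of $q$. The edge nodes of the transitions into $q'$ are linked in a chain that ends at the socket of $q'$. Conversely, suppose that in some network, following plugs from any edge node leads to a state node. Then the network encodes such a frame, with $\mu(q,o)$ the state node reached from the $o$-plug of $q$.

Consider a finite-state token that moves nondeterministically along links, seeing only the tile at its current node. It can cross an edge of a derived graph forwards, by following plugs to the next state node. It can cross one backwards by climbing the chain of incoming transitions and leaving it through a socket of sort $(l,o,l')$, which displays the label and direction needed to apply a rule. So the path constraints, together with the condition on edge nodes, take the following form. Each tile has sets of \emph{starting} and \emph{final} token states, and from every node and starting state the token must be able to reach a node in a final state.

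It remains to record the token's choices in the tiles. A \emph{refined tile} consists of a tile, a set $D$ of token states that contains its starting states, a set $D_p$ of token states for each port $p$, and a function $\delta$. This function assigns to each non-final $w\in D$ a permitted move $(p,w')$ with $w'\in D_p$, and is undefined elsewhere. A plug $p$ of sort $\sigma$ now has sort $(\sigma,D,D_p)$, and a socket $p$ has sort $(\sigma,D_p,D)$.

In an acyclic network of refined tiles, a token that starts in $D$ and follows $\delta$ stays within the sets $D$. It must stop, and it can stop only in a final state. Conversely, take a network in which the token can always succeed. At each node, let $D$ be the set of states from which it can succeed, and let $\delta$ give the first move of a shortest successful path. This yields an acyclic network of refined tiles. Now apply Proposition~\ref{prop:net}. \qed
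\end{proof}

Enlarging $L$ turns any subset of $Q\times Z$ into a region. We call this \emph{guessing} the subset. Local constraints can say that a guessed set is closed under successors. Constraint systems can therefore also express the following two conditions on a derived graph with regions $Y$ and $Y'$.
\begin{description}
\item[({\sf Avoid})] No path, empty or not, leads from $Y$ to $Y'$. For this, guess a set that contains $Y$, is closed under successors, and is disjoint from $Y'$.
\item[({\sf Recur})] Every vertex of $Y$ starts a path that visits $Y'$ infinitely often. For this, guess $Y''\subseteq Y'$ and demand that every vertex of $Y\cup Y''$ have a nonempty path to $Y''$.
\end{description}

\subsection{Realizability}\label{sec:real}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an algorithm that decides whether $\psi$ is realizable in $E$, and constructs a realizing automaton if it is, provided that
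\begin{enumerate}
\item $\psi$ is ignorance-free, or
\item $\psi$ is safe, or
\item $E$ is thin.
\end{enumerate}
It runs in doubly exponential time in the first case, which is 2EXPTIME-complete, and in elementary time in the other two.
\end{theorem}
\begin{proof}
Suppose first that $\psi$ is ignorance-free. This case follows the idea of \cite[Section~5.1]{MV} that an implementation can be made to store its knowledge. Obtain $\psi'$ from $\psi$ by replacing $K^A$ with $K$. Since $K^A\vp$ implies $K\vp$ and all operators are monotone, an automaton that realizes $\psi$ also realizes $\psi'$.

Conversely, let $A$ realize $\psi'$. Let $A'$ have a new initial state and the states $(q,X)$ with $q\in Q$ and $X\subseteq S$. On input $o$ it moves from its initial state to $(\mu(q_0,o),I\cap O^{-1}(o))$, and from $(q,X)$ to $(\mu(q,o),X\cdot(\alpha(q),o))$. In state $(q,X)$ it prescribes $\alpha(q)$. Then $A'$ generates the same runs as $A$. If the memory state $(q,X)$ occurs, the reachable vertices with this memory state are exactly those with contexts $(t,X)$ for $t\in X$. By Lemma~\ref{lem:product}, $K^{A'}$ and $K$ coincide, so $A'$ realizes $\psi$. The first case now follows from Proposition~\ref{prop:MV} and the lower bound quoted after it.

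In the other two cases we construct a constraint system whose models are, after their guesses are erased, exactly the automata with an acceptable labelling. Theorem~\ref{thm:char} and Proposition~\ref{prop:cons} then complete the proof. The label of a state $q$ records whether $q=q_0$, the set $\alpha(q)$, and the function $c\mapsto H(q,c)$. The product graph is then a derived graph. Condition {\sf Init} is a local constraint, and {\sf Recall} restricts the set of labels.

For {\sf Memory}, add a dummy context $\star$, with edges from $(q_0,\star)$ to the initial vertices. Guess a set of vertices that contains $(q_0,\star)$ and is closed under successors. Demand that each of its other members have a nonempty path from $(q_0,\star)$. Those members are then exactly the reachable vertices, and {\sf Memory} becomes a restriction on the labels.

For {\sf Some}, consider a subformula $\exists\vp$. Regard the maximal quantified subformulae of $\vp$ as propositions, and take a B\"uchi automaton for $\vp$. The letter that it reads at a vertex $(q,c)$ is determined by $c$ and the label of $q$. Its product with the product graph is thus again a derived graph, and {\sf Some} is an instance of {\sf Recur}.

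It remains to express {\sf All} for each subformula $\forall\vp$. If $\psi$ is safe, then $\vp$ has no $\Un$ outside its quantified subformulae. Form the product with the automaton of Proposition~\ref{prop:words}(2). Every finite path of the product graph extends to an infinite one. So {\sf All} says that no accepting state of this automaton can be reached by starting it at a vertex labelled $\forall\vp$. This is an instance of {\sf Avoid}.

Suppose finally that $E$ is thin, and take $V$ from Lemma~\ref{lem:thin}. Form the product with a B\"uchi automaton for $\neg\vp$, and let $Q\times Z$ be the vertex set of the resulting derived graph. Let $Y_0$ consist of its vertices that pair a vertex labelled $\forall\vp$ with the initial state of the B\"uchi automaton. Then {\sf All} says that no accepting path starts in $Y_0$. The directions of any infinite path end in $v^\omega$ for some $v\in V$. Hence {\sf All} holds iff there is a set $Y\supseteq Y_0$, closed under successors, such that
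\begin{quote}
$(*)$\quad for all $(q,z)\in Y$ and $v\in V$, no accepting path from $(q,z)$ has the sequence of directions $v^\omega$.
\end{quote}
We guess $Y$, and must express $(*)$.

Since $\mu$ is a function, the input $v^\omega$ leads from $q$ through a unique sequence of states, and so gives a unique sequence of labels. For fixed $z$ and $v$, the label sequences that allow an accepting path from $z$ with directions $v^\omega$ are recognized by a B\"uchi automaton, whose states are pairs of an element of $Z$ and a position in $v$. Let $\mathcal{D}_{z,v}$ be a B\"uchi automaton for the complement. Then $(*)$ says that, for $(q,z)\in Y$, the automaton $\mathcal{D}_{z,v}$ has an accepting run on the labels read from $q$ along $v^\omega$. This is an instance of {\sf Recur}, in the derived graph that tracks a state of $\mathcal{D}_{z,v}$ and a position in $v$.

Each of these constructions takes elementary time, and a bounded number of them are composed. \qed
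\end{proof}

\section{Undecidability}\label{sec:undec}

We now show that a single demand for ignorance and a single eventuality make the problem undecidable. Ignorance will force two runs to use the same memory states, and termination will force them to use those states in compatible orders. Presenting a solution of Post's problem by two orderings of one set is a device familiar from logics on data words \cite{BDMSS}. Related undecidability results, for logics that combine recursion with converse, nominals and counting, are due to Bonatti and Peron \cite{BP04} and Rudolph \cite{Rud16}.

\begin{theorem}\label{thm:undec}
Realizability of the fixed specification
\[
\psi_0=(\neg K^Ap)\Un\done
\]
is $\Sigma^0_1$-complete, even for environments with two observations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:product}, checking a given automaton amounts to model checking on a finite graph. So the problem is in $\Sigma^0_1$.

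For hardness we reduce Post's correspondence problem \cite{Pos46}. An instance consists of pairs $(w_{i,0},w_{i,1})$ of nonempty words over an alphabet $\Sigma$, for $i$ in a finite set $\Gamma$ of indices. A solution is a nonempty sequence $i_1\ldots i_h$ with $w_{i_1,0}\cdots w_{i_h,0}=w_{i_1,1}\cdots w_{i_h,1}$. By doubling every letter we may assume that all the words have even length. Let $\act$ be the disjoint union of $\Sigma$, $\Gamma$ and $\{\#\}$, and let $\cO=\{0,1\}$. For $o\in\cO$, define the regular language
\[
M_o=\{\,i\,i\,w_{i,o}:i\in\Gamma\,\}^+ .
\]
All its words have even length.

The environment $E$ has two absorbing states, $\mathit{accept}$ and $\mathit{reject}$, both with observation $0$. The other states are \emph{working} states. They are divided into four modes, each with one initial state.
\begin{itemize}
\item In \emph{mode $o$}, for $o\in\{0,1\}$, the observation is always $o$. The environment tracks the parity of the time and runs a deterministic automaton for $M_o$ on the agent's actions. On the action $\#$, it moves to $\mathit{accept}$ if the preceding actions form a word of $M_o$, and to $\mathit{reject}$ otherwise.
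\item In \emph{mode $Y$}, for $Y\in\{\Sigma,\Gamma\}$, there are two states, one for each observation, and the initial observation is $0$. After an action in $Y$, either of the two states may follow. The action $\#$ leads to $\mathit{accept}$. Other actions leave the state unchanged.
\end{itemize}
The proposition $\done$ holds only at $\mathit{accept}$. The proposition $p$ is false in mode $0$ at odd times and in mode $1$ at even times, and is true everywhere else. Thus $A$ realizes $\psi_0$ iff the following two conditions hold.
\begin{description}
\item[({\sf Term})] Every run reaches $\mathit{accept}$.
\item[({\sf Ign})] Every point in a working state has the same memory state as some point at which $p$ is false.
\end{description}

Suppose that $A$ satisfies them. Choose $f(q)\in\alpha(q)$ for each $q$, with $f(q)=\#$ only when $\alpha(q)=\{\#\}$. Put $x_j=A(0^{j+1})$ and $y_j=A(1^{j+1})$. Apply {\sf Term} to the run in mode $0$ that uses the actions $f(q)$. There is a least $k$ with $f(x_k)=\#$, and $f(x_0)\ldots f(x_{k-1})\in M_0$. In particular $k$ is even. The states $x_0,\ldots,x_k$ are distinct, since $x_i=x_j$ with $i<j\le k$ would give $x_{k-j+i}=x_k$. As $\alpha(x_k)=\{\#\}$, no run is in mode $0$ after time $k$. In the same way we obtain an even $l$ and distinct states $y_0,\ldots,y_l$ for mode $1$.

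The memory states at points where $p$ is false are thus the $x_j$ with odd $j\le k$ and the $y_j$ with even $j\le l$. By {\sf Ign} and distinctness,
\begin{align*}
\{x_0,x_2,\ldots,x_k\}&\subseteq\{y_0,y_2,\ldots,y_l\},\\
\{y_1,y_3,\ldots,y_{l-1}\}&\subseteq\{x_1,x_3,\ldots,x_{k-1}\}.
\end{align*}
The first inclusion gives $k\le l$ and the second gives $l\le k$. So both are equalities, and $x_0,\ldots,x_k$ and $y_0,\ldots,y_k$ list the same set of states.

Let $Y$ be $\Sigma$ or $\Gamma$. We claim that the states $q$ with $f(q)\in Y$ occur in the same order in both lists. Otherwise there are two such states $q,q'$, with $q$ before $q'$ in the first list and $q'$ before $q$ in the second. Consider the run in mode $Y$ in which the agent uses $f$ and the environment behaves as follows. It shows $0$ until the memory state is $q'$, then shows $1$ until the memory state is $q$, then shows $0$ until it is $q'$, and so on. Each change of observation is permitted, because $f(q),f(q')\in Y$. The action $\#$ is never performed, which contradicts {\sf Term}.

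It follows that the words $f(x_0)\ldots f(x_{k-1})\in M_0$ and $f(y_0)\ldots f(y_{k-1})\in M_1$ have the same projection on $\Gamma$ and the same projection on $\Sigma$. The first equality says that they use the same sequence of indices. The second says that this sequence is a solution.

Conversely, let $i_1\ldots i_h$ be a solution, and put
\[
W_o=i_1i_1w_{i_1,o}\cdots i_hi_hw_{i_h,o}\,\#\qquad(o=0,1).
\]
These two words have the same projections on $\Gamma$ and on $\Sigma$. Let $A$ have an initial state, a state for $\#$, and a state for each position of each of the two projections. Each non-initial state prescribes the corresponding symbol as its only action. The word $W_o$ lists the non-initial states in some order. Let $\mu(\cdot,o)$ send the initial state to the head of this list, send each state to the next one, and fix the last.

In mode $o$ the agent performs $W_o$, so the run is accepted. In mode $Y$ the observation changes only after a state with an action in $Y$. From such a state, either list leads to the next position of the projection on $Y$, or to $\#$ if there is none. So {\sf Term} holds. In both lists, indices and letters occur in blocks of even length. Each non-initial state therefore occurs in mode $0$ and in mode $1$ at times of the same parity, and $p$ is false at one of these two points. The initial state is never a memory state, so {\sf Ign} holds. \qed
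\end{proof}

The automaton built from a solution prescribes one action in each state, and the argument in the other direction does not use the finiteness of $Q$. So the problem stays undecidable if we require deterministic protocols, or if we allow infinite automata. It also follows that no computable function bounds the size of a smallest automaton realizing $\psi_0$.

\section{Discussion}\label{sec:disc}

We first show that Theorem~\ref{thm:main} is optimal in two senses, and then apply it to knowledge-based programs.

\subsection{The Boundary of Decidability}

\begin{corollary}
Let $\mathcal{F}\subseteq\{\nxt,\Un,\Rel,\forall,\exists,K,\hat K,K^A,\hat K^A\}$. Realizability of the specifications built from constants and literals using $\wedge$, $\vee$ and the operators in $\mathcal{F}$ is undecidable iff $\mathcal{F}$ contains both $\Un$ and $\hat K^A$.
\end{corollary}
\begin{proof}
Without $\hat K^A$ every specification is ignorance-free, and without $\Un$ every specification is safe. With both operators we can write $\psi_0$. \qed
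\end{proof}

\begin{corollary}
Fix an environment $E_0$. Realizability of arbitrary specifications in the environments $E$ with $\Obs(E)\subseteq\Obs(E_0)$ is decidable iff $\Obs(E_0)$ is countable.
\end{corollary}
\begin{proof}
If $\Obs(E_0)$ is countable, all these environments are thin. Otherwise take $u,v_0,v_1$ from Lemma~\ref{lem:thin}, and let $h=|v_0|$. We slow down the environment $E$ of Theorem~\ref{thm:undec} to obtain an environment $E'$.

Replace each state $s$ by a chain $s^1,\ldots,s^h$ whose observations spell $v_{O(s)}$. The state $s^h$ has the propositions of $s$, and $s^h\xrightarrow{a}t^1$ iff $s\xrightarrow{a}t$. Add an initial chain spelling $u$, which leads to the states $s^1$ with $s\in I$. All states other than the $s^h$ ignore the agent's action, and satisfy $p$, $\neg\done$ and a new proposition $\mathit{idle}$. Then $\Obs(E')\subseteq\Obs(E_0)$. We claim that
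\[
\psi_1=(\mathit{idle}\vee\neg K^Ap)\Un\done
\]
is realizable in $E'$ iff $\psi_0$ is realizable in $E$.

Given $A'$ realizing $\psi_1$, let $A$ have the same states and actions, start in $A'(u)$, and treat the input $o$ as $A'$ treats $v_o$. Given $A$ realizing $\psi_0$, let $A'$ skip $|u|$ inputs and then collect blocks of $h$ inputs in a buffer. At the end of a block $v_o$ it feeds $o$ to $A$, empties the buffer, and acts as $A$ does. In both constructions, the non-idle points of $\cI(A',E')$ correspond to the points of $\cI(A,E)$, and the correspondence preserves propositions and equality of memory states. Idle points satisfy the left side of the until in $\psi_1$, and never falsify $p$. The claim follows. \qed
\end{proof}

\subsection{Knowledge-Based Programs with Erasure}

Consider a knowledge-based program \cite{FHMV} with one test $\vp_a$ for each action $a$. An automaton implements it if, at every point, it prescribes exactly the actions whose tests hold. Suppose that propositions $\mathit{did}(a)$ record the most recent action. As observed in \cite[Section~5.2]{MV}, implementing the program is then the same as realizing
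\[
\Box\bigwedge_{a}\bigl(\vp_a\equiv\exists\nxt\mathit{did}(a)\bigr).
\]
Let the tests be Boolean combinations of formulae $K\beta$, $K^A\beta$, $K\Box\beta$ and $K^A\Box\beta$, where $\beta$ contains neither $\Un$ nor $\Rel$. Then this specification is safe. It remains safe if we conjoin erasure requirements such as $\Box(\mathit{closed}\to\neg K^A\mathit{key})$, or nonblocking requirements such as $\Box\exists\Diamond\done$. By Theorem~\ref{thm:main}, one can decide whether the program has a finite-state implementation that meets these requirements, and construct one if it does.

\section{Conclusion}\label{sec:concl}

The synthesis theorem of van der Meyden and Vardi extends to knowledge computed from the implementation's own state, unless three features are present together: demands for ignorance, universal eventualities, and uncountably many observation sequences. When all three are present, it fails for one fixed formula.

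We have not determined the exact complexity in the safe and thin cases. Our upper bound is elementary, but we do not expect the bound obtained from the recurrence to be optimal. In these two cases our method also relies on the implementation being finite, as it is in the question of \cite{MV}. We have not treated the corresponding decision problems for automata with infinitely many states.

\end{document}
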